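\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\bm}{\mathbf m}
\newcommand{\gen}[1]{#1^{\mathrm{gen}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\ulim}{ulim}

\title{Non-standard and Generic Tight Closure are Different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An identification of $\C$ with an ultraproduct of the fields $\Fp$ gives
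rise to two tight closure operations on affine $\C$-algebras, both due to
Schoutens: generic and non-standard tight closure. We show that for every
non-principal ultrafilter and every such identification, the two operations
differ on the cone over some smooth plane quartic. We also show that both
depend on the identification, even when the ultrafilter is kept fixed. This
gives a negative answer to a question of Aschenbrenner and Schoutens. The
examples come from a pencil of rank two bundles on which Frobenius pull-back
acts through a rational function.
\end{abstract}

\maketitle

\section{Introduction}

Hochster and Huneke carry tight closure over to characteristic zero by
descent to finitely generated $\mathbb Z$-algebras \cite{HH}. Schoutens
\cite{Sch} found a more direct route. One fixes a non-principal ultrafilter
on the set of primes and an isomorphism of fields
\begin{equation}\label{eq:theta}
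\theta\colon \C\longrightarrow \ulim_p \Fp .
\end{equation}
An affine $\C$-domain $R$, an ideal $I$ and an element $u$ then have
\emph{approximations} $R_p$, $I_p$ and $u_p$ in characteristic $p$. The
tight closure condition $cu^{p^e}\in I^{[p^e]}$ can now be read in two ways.
Asking that for almost all $p$ it hold for all large $e$ gives the
\emph{generic tight closure} $\gen I$. Asking that for each large $e$ it hold
for almost all $p$ gives the \emph{non-standard tight closure} $\cl(I)$ (see
\S\ref{s:clos}). If $I^*$ is the equational tight closure of \cite{HH}, then
\begin{equation}\label{eq:incl}
I^*\subseteq \gen I\subseteq \cl(I)
\end{equation}
by \cite[\S8 and \S10]{Sch}. As far as I know, it has remained open whether
the second inclusion is always an equality. Our main result is that it is not.

For $\lambda\ne0,1$ in a field $k$ of characteristic different from two, put
\[
R_\lambda:=k[x,y,z]/\bigl(z^4-xy(x-y)(x-\lambda y)\bigr).
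\]
This is the homogeneous coordinate ring of a smooth plane quartic, and so a
normal domain of dimension two.

\begin{maintheorem}\label{T:differ}
For every non-principal ultrafilter and every isomorphism $\theta$, there are
$\lambda\in\C\setminus\{0,1\}$, an ideal $I\subset R_\lambda$ generated by
four forms of degree $6$ and primary to $(x,y,z)$, and a form $u$ of degree
$8$, such that
\[
u\in\cl(I)\qquad\text{and}\qquad u\notin\gen I .
\]
\end{maintheorem}

\subsection*{Dependence on the choices}
Aschenbrenner and Schoutens ask in \cite[\S6]{AS} whether non-standard tight
closure is independent of the auxiliary data used to define it. The example of
Brenner and Katzman \cite{BK}, in which membership in tight closure varies
with the residue of $p$ modulo $7$, shows that the ultrafilter can matter.
Being defined over $\mathbb Z$, it does not see the choice of $\theta$. The
next result shows that this choice matters too.

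\begin{maintheorem}\label{T:choice}
The number $\lambda$ in Theorem~\ref{T:differ} can be chosen so that the
following also holds. There are an ideal $J\subset R_\lambda$ generated by
four forms of degree $6$ and primary to $(x,y,z)$, a form $v$ of degree $8$,
and an automorphism $\sigma$ of $\C$ fixing the algebraic closure of
$\Q(\lambda)$ pointwise, such that
\[
v\notin\cl(J)\qquad\text{and}\qquad \sigma(v)\in\gen{\sigma(J)} .
\]
Thus $v$ lies in neither closure of $J$ if these are formed with $\theta$,
and in both if they are formed with $\theta\circ\sigma$.
\end{maintheorem}

Here $\sigma$ acts on $R_\lambda$ through the coefficients.

\subsection*{Application: Three distinct closures}
Equational tight closure is preserved by ring automorphisms. In
Theorem~\ref{T:choice} we have $v\notin J^*$ by \eqref{eq:incl}, and hence
$\sigma(v)\notin\sigma(J)^*$. This proves the following.

\begin{maintheorem}\label{T:three}
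For every non-principal ultrafilter and every $\theta$, there is a normal
two-dimensional graded hypersurface on which equational, generic and
non-standard tight closure are pairwise distinct.
\end{maintheorem}

\subsection{Remark on the method}
We use Brenner's translation of tight closure in dimension two into the
language of vector bundles on curves \cite{Br}. For Theorem~\ref{T:differ} we
need bundles that lose semistability only after many Frobenius pull-backs.
Such bundles go back to Gieseker \cite{Gi}, and they are studied on general
curves, as dormant opers of higher level, by Wakabayashi \cite{Wa}. The
closest precedent in tight closure is Monsky's family of quartics in
characteristic two \cite{Mo}, which Brenner and Monsky used to disprove
localization \cite{BM}. We need a single family that works in all large
characteristics, and we construct one directly in \S\ref{s:pencil} and
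\S\ref{s:four}. In \S\ref{s:ideals} we turn the loss of semistability into an
element outside a tight closure, with degrees independent of $p$.

\subsection{Remark on the scope}
The proofs apply unchanged if we localize at $(x,y,z)$ and complete the
approximations, as is done in \cite{AS}; see \S\ref{s:local}. The coefficients
of our examples are obtained as ultraproducts, and no claim is made about
ideals defined over a number field.

\section{Approximations and Closure Operations}

\subsection{Approximations}\label{s:approx}
We fix a non-principal ultrafilter on the primes and an isomorphism
\eqref{eq:theta}. A statement holds for \emph{almost all} $p$ if the primes
for which it holds form a set in the ultrafilter. In particular we may ignore
the primes below $11$. An approximation of $\alpha\in\C$ is a sequence
$\alpha_p\in\Fp$ representing $\theta(\alpha)$, and we then call $\alpha$ the
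ultraproduct of the $\alpha_p$. Polynomials are approximated coefficient by
coefficient, and ideals and affine algebras by approximating generators and
relations \cite[\S3]{Sch}. Thus the rings $R_{\lambda_p}$ are approximations
of $R_\lambda$. Conversely, any sequence of forms of one fixed degree in the
$R_{\lambda_p}$ approximates a form of that degree in $R_\lambda$.

We use two standard facts. First, by \L o\'s's theorem, a complex point lies
in a constructible set defined over $\mathbb Z[1/2]$ if and only if almost all
of its approximations do. Second, if $S_p\subseteq\Fp$ are sets whose
cardinalities tend to infinity with $p$, then their ultraproduct is an
uncountable subset of $\C$.

\subsection{Closures}\label{s:clos}
In a domain of characteristic $p$, the ideal $I^{[q]}$ is generated by the
$q$-th powers of the elements of $I$. An element $u$ lies in the tight closure
$I^*$ if there is $c\ne0$ with $cu^{p^e}\in I^{[p^e]}$ for all $e\gg0$.

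Let $R$ be an affine $\C$-domain. Then $u\in\gen I$ means that $u_p\in I_p^*$
for almost all $p$. And $u\in\cl(I)$ means that there is a non-zero $c\in R$
such that, for each integer $e\gg0$,
\begin{equation}\label{eq:cl}
c_pu_p^{p^e}\in I_p^{[p^e]}\qquad\text{for almost all }p .
\end{equation}
Nothing below changes if one demands \eqref{eq:cl} for all $e\ge0$.

\section{A Pencil of Vector Bundles}\label{s:pencil}

In \S\S\ref{s:pencil}--\ref{s:ideals}, $k$ is an algebraically closed field of
characteristic $p\ge11$, and we write
\[
p=4a\pm1,\qquad a\ge3 .
\]
Let $\lambda\in k\setminus\{0,1\}$ and $C:=\operatorname{Proj}R_\lambda$. This
curve has genus $3$, and its canonical bundle $\OO_C(1)$ has degree $4$. The
function $t=x/y$ defines a map $\pi\colon C\to\PP^1$ of degree $4$. It is
totally ramified at the points $P_1,P_2,P_3,P_4$ lying over
$0,1,\infty,\lambda$. The divisor of $z$ is $H:=P_1+P_2+P_3+P_4$, so that
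$\OO_C(H)\cong\OO_C(1)\cong\pi^*\OO(1)$.

We write $F$ for the absolute Frobenius of $C$. A bundle $V$ is \emph{strongly
semistable} if $F^{e*}V$ is semistable for all $e\ge0$, and \emph{unstable} if
it is not semistable.

\subsection{Elementary modifications}
We regard the points of $\PP^1(k)$ as lines in $k^2$. For a quadruple
$\bm=(m_1,\dots,m_4)$ of such lines and $n\ge0$, let
$V^n(\bm)\subseteq k^2\otimes\OO_C$ consist of the sections whose image in
$(k^2/m_i)\otimes\OO_C$ vanishes to order at least $n$ at $P_i$, for each $i$.
This is a bundle of rank $2$ and slope $-2n$. Raising local generators to the
$p$-th power gives
\begin{equation}\label{eq:frob}
F^*V^n(\bm)=V^{pn}(m_1^p,\dots,m_4^p).
\end{equation}

\begin{lemma}\label{L:ss}
The bundle $V^1(\bm)$ is semistable if and only if no three of the $m_i$
coincide. If this is so and two of them coincide, it is strongly semistable.
\end{lemma}

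\begin{proof}
Each line subbundle of $V^1(\bm)$ is its intersection with a line subbundle
$L$ of $k^2\otimes\OO_C$. If $L$ is not constant, it defines a map
$C\to\PP^1$ of degree $-\deg L$. A smooth plane quartic has no such map of
degree one or two, so $\deg L\le-3$. If $L=\ell\otimes\OO_C$, then the
intersection has degree $-\#\{i: m_i\ne\ell\}$. This proves the first
assertion. In the situation of the second, $V^1(\bm)$ is an extension of two
line bundles of degree $-2$.
\end{proof}

\begin{definition}\label{D:Z}
For $\mu\in\PP^1(k)$, put $V_\mu:=V^1(0,1,\infty,\mu)$. For $e\ge0$, let
$Z_e=Z_e(\lambda)$ be the set of all $\mu$ for which $F^{e*}V_\mu$ is unstable.
\end{definition}

We have $\emptyset=Z_0\subseteq Z_1\subseteq Z_2\subseteq\cdots$, and by
Lemma~\ref{L:ss} no $Z_e$ contains $0$, $1$ or $\infty$. By \eqref{eq:frob}
and the openness of semistability, the condition $\mu\in Z_e(\lambda)$ is a
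closed condition on $(\lambda,\mu)$, defined over $\mathbb F_p$. In particular
each $Z_e$ is finite.

The next proposition says that Frobenius pull-back acts on the pencil through
a rational function. Self-maps of this kind, for Higgs bundles on the line
with four marked points, are studied in \cite{SYZ}.

\begin{proposition}\label{P:phi}
There is a rational function $\varphi\in k(\mu^p)$ which fixes $0$, $1$ and
$\infty$ and satisfies, for all $\mu\notin Z_1$ and all $e\ge0$,
\begin{equation}\label{eq:dyn}
\mu\in Z_{e+1}\iff\varphi(\mu)\in Z_e .
\end{equation}
Moreover, suppose that some $\rho\in k(t)$ of degree $2a-1$ sends
$0,1,\infty,\lambda$ to $0,1,\infty,\mu^p$ respectively, with ramification
index $a$ at each of these four points. Then $\mu\in Z_1$.
\end{proposition}

\begin{proof}
Put $\nu=\mu^p$ and write $V^n$ for $V^n(0,1,\infty,\nu)$, so that
$F^*V_\mu=V^p$. Define $E_\nu\subseteq k^2\otimes\OO_{\PP^1}$ in the same way,
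by conditions of order $a$ at $0,1,\infty,\lambda$. Then $\deg E_\nu=-4a$ and
$\pi^*E_\nu=V^{4a}$. Put
\[
G:=V^{4a}\ \text{ if }p=4a+1,\qquad G:=V^{4a}(H)\ \text{ if }p=4a-1 .
\]
In both cases
\begin{equation}\label{eq:sandwich}
G(-H)\subset V^p\subset G,
\end{equation}
and $G/V^p$ has length one at each $P_i$.

Suppose $E_\nu$ is not isomorphic to $\OO(-2a)^2$. Then it has a line subsheaf
of degree at least $1-2a$. By \eqref{eq:sandwich}, $V^p$ then has a line
subsheaf of degree at least $2-2p$, and so is unstable. This proves the last
assertion: if $\rho=A/B$ with coprime binary forms of degree $2a-1$, then
$(A,B)$ maps $\OO(1-2a)$ into $E_\nu$.

Let $U\subseteq\PP^1$ be the open set of those $\nu$ for which $V^p$ is
semistable. For $\nu\in U$ we have $E_\nu\cong\OO(-2a)^2$, so that
$G\cong k^2\otimes\OO_C(n)$ for some $n$. Then \eqref{eq:sandwich} gives
\[
V^p\cong V^1(\bm')\otimes\OO_C(n)
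\]
for a quadruple $\bm'$, in which no three lines coincide by Lemma~\ref{L:ss}.
The spaces $H^0(E_\nu(2a))$ form a rank two bundle on $U$, and the $m'_i$ form
line subbundles of it. Their cross-ratio, normalized so that $(0,1,\infty,m)$
has cross-ratio $m$, is therefore a morphism $U\to\PP^1$. Let $\varphi$ be the
resulting rational function of $\nu=\mu^p$.

Let $\mu\notin Z_1$. If the $m_i'$ are distinct, then
$V^1(\bm')\cong V_{\varphi(\mu)}$. If not, then
$\varphi(\mu)\in\{0,1,\infty\}$, and both bundles are strongly semistable.
This proves \eqref{eq:dyn}.

Finally let $\mu\in\{0,1,\infty\}$. Then $\nu=\mu$ lies in $U$, and it equals
the line $\ell$ attached to $P_i$ for one $i\le3$. Let $j,j'\le 3$ be the other
two indices. The line subbundle of $V^{4a}$ determined by $\ell$ is
$\ell\otimes\OO_C(-4aP_j-4aP_{j'})$. Its degree is the slope of $V^{4a}$, so
the corresponding line subbundle $L$ of $G\cong k^2\otimes\OO_C(n)$ is given
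by a constant line $\ell'$. We have
$L\cap V^p=\ell\otimes\OO_C(-pP_j-pP_{j'})$. For $p=4a+1$ this is
$L(-P_j-P_{j'})$, so that $m'_i=m'_4=\ell'$. For $p=4a-1$ it is $L(-P_i-P_4)$,
so that $m'_j=m'_{j'}=\ell'$. In either case the cross-ratio of $\bm'$ is $\mu$.
\end{proof}

\begin{corollary}\label{C:sss}
There are infinitely many $\mu\in k$ for which $V_\mu$ is strongly semistable.
\end{corollary}

\begin{proof}
The map $\varphi$ is non-constant and has zero differential. Hence it has
degree at least $p$, and its $n$-th iterate has $(\deg\varphi)^n+1$ distinct
fixed points. So $\varphi$ has infinitely many periodic orbits. Only finitely
many of them meet $Z_1$, and by \eqref{eq:dyn} the others meet no $Z_e$.
\end{proof}

\section{Rational Functions with Four Critical Points}\label{s:four}

We now produce points of $Z_1$. The link between Frobenius instability and
rational functions with prescribed ramification is known from the work of
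Mochizuki and Osserman; see \cite{Os}. We obtain the functions by the
classical method of Heine and Stieltjes \cite[\S6.8]{Sz}.

\begin{proposition}\label{P:heun}
If $\lambda$ is transcendental over $\mathbb F_p$, then $Z_1$ contains at
least $a$ elements that are transcendental over $\mathbb F_p$.
\end{proposition}

\begin{proof}
Put $g=t(t-1)(t-\lambda)$ and consider the operator
\[
Dw:=gw''+(1-a)g'w'+(a-1)(2a-1)\,tw
\]
on $k[t]$. One computes
\begin{equation}\label{eq:D}
Dt^j=(j-a+1)(j-2a+1)\,t^{j+1}+(1+\lambda)j(2a-1-j)\,t^j
+\lambda j(j-a)\,t^{j-1}.
\end{equation}
So $D$ preserves the polynomials of degree less than $a$. If we set
$\lambda=0$, its matrix on this space becomes triangular, with diagonal
entries $j(2a-1-j)$ for $0\le j<a$. These are distinct modulo $p$, because
$2a-1<p$. Hence, for transcendental $\lambda$, there are $a$ distinct
eigenvalues. They lie in the separable closure $K$ of $\mathbb F_p(\lambda)$
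in $k$.

Let $w\in K[t]$ be an eigenvector. By \eqref{eq:D}, its degree is exactly
$a-1$. Suppose $w$ has a zero of order $r$ at $s$, where $1\le r<a$. Comparing
lowest order terms in the eigenvalue equation gives $r(r-a)=0$ if $g(s)=0$,
and $r(r-1)=0$ otherwise. So the zeros of $w$ are simple, and none is a zero
of $g$. At each of them $gw''=(a-1)g'w'$, which says that $g^{a-1}/w^2$ has
residue zero there. The polynomial part of $g^{a-1}/w^2$ has degree $a-1$.
Integrating the partial fraction expansion, we obtain $\rho\in K(t)$ with
\[
\rho'=g^{a-1}/w^2,
\]
having simple poles at the zeros of $w$, a pole of order $a$ at $\infty$, and
no other poles. Thus $\rho$ has degree $2a-1<p$. Its ramification indices are
therefore prime to $p$, and the formula for $\rho'$ shows that the index is
$a$ at $0$, $1$ and $\lambda$. The values of $\rho$ at $0,1,\infty,\lambda$
are distinct, since $2a>\deg\rho$. After composing with an affine map we may
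assume $\rho(0)=0$ and $\rho(1)=1$. Put $\nu:=\rho(\lambda)$. By
Proposition~\ref{P:phi}, $\nu^{1/p}\in Z_1$.

Different eigenvalues give different values of $\nu$. Indeed, suppose $A/B$
and $\tilde A/\tilde B$ are two such functions with the same $\nu$, written as
quotients of coprime binary forms. The form $A\tilde B-\tilde AB$ has degree
$4a-2$ and vanishes to order $a$ at four points, so it is zero. But the poles
of $\rho$ determine $w$ up to a scalar.

It remains to show that $\nu$ is transcendental. Extend
$\partial=d/d\lambda$ to $K$, and then to $K(t)$ by $\partial t=0$. Suppose
$\nu$ is algebraic over $\mathbb F_p$, so that $\partial\nu=0$, and consider
$h:=\partial\rho/\rho'$. At a finite pole of $\rho$, the function $\rho'$ has
a double pole and $\partial\rho$ has at most a double pole. At $0$ and $1$,
the function $\partial\rho$ vanishes to order at least $a$, so $h(0)=h(1)=0$.
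Near $\lambda$, we can write $\rho-\nu$ as $(t-\lambda)^a$ times a unit, and
this gives $h(\lambda)=-1$. At all other finite points $\rho'$ is non-zero and
$\partial\rho$ is regular. At $\infty$, $h$ has at most a simple pole. So $h$
is a non-zero polynomial of degree at most one with two zeros, a contradiction.
\end{proof}

\begin{theorem}\label{T:depth}
Let $p\ge11$ and $N\ge1$. For all but finitely many $\lambda\in\Fp$, we have
\[
|Z_1(\lambda)|\ge (p-1)/4\qquad\text{and}\qquad
Z_N(\lambda)\ne Z_{N-1}(\lambda),
\]
where the sets are formed over $k=\Fp$.
\end{theorem}

\begin{proof}
By Chevalley's theorem, these are constructible conditions on $\lambda$,
defined over $\mathbb F_p$. So it suffices to verify them for a transcendental
$\lambda$ in a larger field $k$. Proposition~\ref{P:heun} then gives the first
condition, and also the second for $N=1$.

Suppose $Z_{e+1}=Z_e=:Z$ for some $e\ge1$. A point of $\varphi^{-1}(Z)$ either
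lies in $Z_1$ or lies in $Z_{e+1}$ by \eqref{eq:dyn}. So
$\varphi^{-1}(Z)\subseteq Z$. Write $\varphi(\mu)=\psi(\mu^{p^r})$, with
$r\ge1$ and $\psi$ separable of degree $d\geq 1$. The Hurwitz formula gives
\[
|Z|\ge|\psi^{-1}(Z)|\ge d|Z|-(2d-2).
\]
Since $|Z|\ge a\ge3$, this forces $d=1$. As $\psi$ fixes $0$, $1$ and
$\infty$, it is the identity. Thus the finite set $Z$ is closed under taking
$p^r$-th roots, and so its elements are algebraic over $\mathbb F_p$. This
contradicts Proposition~\ref{P:heun}.
\end{proof}

\section{From Bundles to Ideals}\label{s:ideals}

\subsection{Syzygy bundles}\label{s:syz}
We recall the dictionary from \cite{Br}. Let $f=(f_1,\dots,f_4)$ be forms of
degree $6$ in $R_\lambda$ without common zero on $C$, and let $I$ be the ideal
they generate. Define a bundle $W_f$ of rank $3$ and degree $0$ by
\[
0\to W_f\to\OO_C(2)^4\xrightarrow{\ f\ }\OO_C(8)\to0 .
\]
A form $u$ of degree $8$ has a class $\delta(u)\in H^1(W_f)$. Every class
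arises in this way, since $H^1(\OO_C(2))=0$. Pull the sequence back by $F^e$
and twist by $\OO_C(d)$. Since $R_\lambda=\bigoplus_nH^0(\OO_C(n))$, we get,
for $q=p^e$ and any form $c$ of degree $d$,
\begin{equation}\label{eq:dict}
cu^q\in I^{[q]}\iff c\cdot F^{e*}\delta(u)=0
\ \text{ in }H^1\bigl((F^{e*}W_f)(d)\bigr).
\end{equation}
We say that $f$ has \emph{type} $\mu$ if the $f_i$ have no common zero on $C$
and
\[
W_f\cong (V_\mu\otimes L)\oplus L'
\]
for some line bundles $L$ and $L'$ of degrees $2$ and $0$.

\begin{lemma}\label{L:in}
If $f$ has type $\mu$ and $\mu\notin Z_e$, then $x^2u^{p^e}\in I^{[p^e]}$ for
every form $u$ of degree $8$.
\end{lemma}

\begin{proof}
The bundle $(F^{e*}W_f)(2)$ is semistable of slope $8$, which exceeds the
degree of the canonical bundle. By Serre duality its first cohomology
vanishes. Now apply \eqref{eq:dict}.
\end{proof}

For non-membership we need two lemmas. The first is a standard estimate;
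compare \cite{SB}.

\begin{lemma}\label{L:gap}
Let $E$ be a semistable bundle of rank two on $C$.
\begin{enumerate}
\item Every line subsheaf of $F^*E$ has degree at most $\frac p2\deg E+2$.
\item If $\deg E<0$ and $j\ge1$, then every line subsheaf of $F^{j*}E$ has
degree at most $-p^{j-1}(p-4)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $F^*E$ is unstable, with destabilizing line
subbundle $A$. By Cartier descent and the semistability of $E$, the canonical
connection does not preserve $A$. It therefore induces a non-zero linear map
$A\to(F^*E/A)\otimes\Omega_C$. Hence $2\deg A\le p\deg E+4$.

Assertion (2) is clear if $F^{j*}E$ is semistable. Otherwise, let $i$ be
minimal with $F^{i*}E$ unstable, so that $1\le i\le j$. Its destabilizing
subbundle has degree at most $-p^i/2+2$ by (1). The pull-back of this
subbundle is the line subsheaf of largest degree in $F^{j*}E$, and its degree
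is at most $-p^j/2+2p^{j-i}$.
\end{proof}

The second lemma says that a negative quotient of a Frobenius pull-back can be
detected in cohomology, after a suitable twist. The idea of varying the twist
comes from the continuous global generation of Pareschi and Popa \cite{PP}.

\begin{lemma}\label{L:twist}
Let $V$ be a bundle on $C$, let $q=p^N$, and let $F^{N*}V\to M$ be a
surjection onto a line bundle of negative degree. For some $T\in\Pic^0(C)$,
the composition
\[
H^1(V\otimes T)\to H^1\bigl(F^{N*}(V\otimes T)\bigr)\to H^1(M\otimes T^q)
\]
is not zero.
\end{lemma}

\begin{proof}
Put $B:=F^N_*M$, and let $\iota\colon V\to B$ be the adjoint map, which is
non-zero. By the projection formula, $B\otimes T\cong F^N_*(M\otimes T^q)$.
So $H^0(B\otimes T)=0$ for all $T\in\Pic^0(C)$, and the composition in the
statement is the map induced by $\iota\otimes T$. Choose a point $P\in C$ and
a vector $w$ in the fiber $V(P)|_P$ with $\iota(w)\ne0$.

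Let $X$ be the Jacobian of $C$, let $\mathcal P$ be the Poincar\'e bundle on
$C\times X$ that is trivial on $\{P\}\times X$, and let
$r\colon C\times X\to X$ be the projection. By cohomology and base change,
$r_*(B\otimes\mathcal P)=0$, and $\mathcal H:=R^1r_*(B\otimes\mathcal P)$ is a
vector bundle with fibers $H^1(B\otimes T)$. We obtain an exact sequence
\[
0\to r_*\bigl(B(P)\otimes\mathcal P\bigr)\to B(P)|_P\otimes\OO_X\to\mathcal H .
\]
For $Q\ne P$, the restriction of $\mathcal P$ to $\{Q\}\times X$ is
algebraically trivial but not trivial, so it has no non-zero sections.
Therefore $B(P)\otimes\mathcal P$ has no non-zero sections. It follows that
the constant section $\iota(w)$ has non-zero image in $\mathcal H$. Choose
$T\in X(k)$ at which this image does not vanish. Its value there is the image,
under $\iota\otimes T$, of the coboundary of $w$ in $H^1(V\otimes T)$.
\end{proof}

\begin{proposition}\label{P:out}
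Let $\mu\in Z_N\setminus Z_{N-1}$. There are a quadruple $f$ of type $\mu$,
generating an ideal $I$, and a form $u$ of degree $8$, with the following
property. If $j\ge1$ and $c\in R_\lambda$ has a non-zero homogeneous component
of degree $d$ with $8d<p^{j-1}(p-4)$, then
\[
cu^{p^{N+j}}\notin I^{[p^{N+j}]} .
\]
In particular, $u\notin I^*$.
\end{proposition}

\begin{proof}
The bundle $V_\mu(2P_1)$ has degree $0$. By Lemma~\ref{L:gap}(1), its $N$-th
Frobenius pull-back has a quotient line bundle of degree $-1$ or $-2$. Twist
by the line bundle given by Lemma~\ref{L:twist}. We get a bundle
$V=V_\mu\otimes L$ with $\deg L=2$, a surjection $F^{N*}V\to M$ with
$\deg M\in\{-1,-2\}$, and a class $\eta\in H^1(V)$ whose image
$\xi\in H^1(M)$ is non-zero.

Put $W:=V\oplus(\det V)^{-1}$. This bundle is semistable of rank $3$, with
trivial determinant. For each $Q\in C$, the bundle $W^\vee(2)(-Q)$ is
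semistable of slope $7$, and so has no first cohomology. Thus $W^\vee(2)$ is
globally generated. As $C$ is a curve, four general sections generate it.
Taking determinants identifies the kernel in
\[
0\to\OO_C(-6)\to\OO_C^4\to W^\vee(2)\to0 .
\]
Dualizing and twisting shows that $W\cong W_f$ for a quadruple $f$ of sextics,
which therefore has type $\mu$. Choose $u$ with $\delta(u)=(\eta,0)$.

Let $0\to M\to E\to\OO_C\to0$ be the extension with class $\xi$. A line
subsheaf of $E$ of non-negative degree would map isomorphically onto $\OO_C$
and split this sequence. So all line subsheaves of $E$ have degree at most
$-1$. Since $\deg E\ge-2$, the bundle $E$ is semistable.

Suppose that $cu^{q}\in I^{[q]}$ with $q=p^{N+j}$. Since $u$ and $I$ are
homogeneous, we may replace $c$ by its component of degree $d$. By
\eqref{eq:dict} and projection to the quotient $F^{j*}M$, we get
$c\cdot F^{j*}\xi=0$ in $H^1((F^{j*}M)(d))$. This says that
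$c\colon\OO_C(-d)\to\OO_C$ lifts to $F^{j*}E$. By Lemma~\ref{L:gap}(2),
$4d\ge p^{j-1}(p-4)/2$, contrary to the hypothesis.
\end{proof}

\section{Passage to Characteristic Zero}

\subsection{The ring}
For each $p\ge11$, apply Theorem~\ref{T:depth} with $N=p$ to choose
$\lambda_p\in\Fp\setminus\{0,1\}$ with
\begin{equation}\label{eq:lambda}
|Z_1(\lambda_p)|\ge(p-1)/4\qquad\text{and}\qquad
Z_p(\lambda_p)\ne Z_{p-1}(\lambda_p).
\end{equation}
Let $\lambda\in\C\setminus\{0,1\}$ be the ultraproduct of the $\lambda_p$, and
put $R:=R_\lambda$.

\subsection{Proof of Theorem~\ref{T:differ}}
Choose $\mu_p\in Z_p(\lambda_p)\setminus Z_{p-1}(\lambda_p)$, and let $f_p$,
$I_p$ and $u_p$ be given by Proposition~\ref{P:out} with $N=p$. The degrees of
these forms do not depend on $p$. So they approximate four sextics in $R$,
generating an ideal $I$, and a form $u$ of degree $8$. Having no common zero
on the curve is a constructible condition, so $I$ is primary to $(x,y,z)$.

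We have $u_p\notin I_p^*$ for all $p\ge11$, and hence $u\notin\gen I$. On the
other hand, fix $e\ge0$. For all $p>e$ we have $\mu_p\notin Z_e(\lambda_p)$,
and so $x^2u_p^{p^e}\in I_p^{[p^e]}$ by Lemma~\ref{L:in}. Thus \eqref{eq:cl}
holds with $c=x^2$, and $u\in\cl(I)$.\qed

\subsection{Proof of Theorem~\ref{T:choice}}
By \eqref{eq:lambda} and \S\ref{s:approx}, the ultraproduct of the sets
$Z_1(\lambda_p)$ is uncountable. So there is $\mu\in\C$, transcendental over
$\Q(\lambda)$, with approximations $\mu_p\in Z_1(\lambda_p)$. In the same way,
Corollary~\ref{C:sss} gives $\mu'\in\C$, transcendental over $\Q(\lambda)$,
such that the bundles $V_{\mu'_p}$ are strongly semistable. Choose an
automorphism $\sigma$ of $\C$ which is the identity on the algebraic closure
of $\Q(\lambda)$ and sends $\mu$ to $\mu'$.

Apply Proposition~\ref{P:out} to $\mu_p$ with $N=1$, and take ultraproducts.
We obtain a quadruple $f$ of sextics in $R$, generating an ideal $J$ primary
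to $(x,y,z)$, and a form $v$ of degree $8$. Let $c\in R$ be non-zero, say with
a non-zero component of degree $d$, and let $e\ge2$. For almost all $p$, the
element $c_p$ has a non-zero component of degree $d$, and $8d<p-4$. For these
$p$ we have $c_pv_p^{p^e}\notin J_p^{[p^e]}$. Hence $v\notin\cl(J)$.

The definition of type in \S\ref{s:syz} makes sense over every algebraically
closed field of characteristic different from two. The set $\Gamma$ of triples
$(\lambda,\mu,f)$ such that $f$ has type $\mu$ is constructible and defined
over $\mathbb Z[1/2]$. Indeed, the curves form a smooth projective family with
a section, so the pairs $(L,L')$ are parametrized by the relative Picard
scheme $\Pic^2\times\Pic^0$. Over this scheme, the isomorphisms between $W_f$
and $(V_\mu\otimes L)\oplus L'$ are represented by a scheme of finite type.
The set $\Gamma$ is its image, and Chevalley's theorem applies.

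By \L o\'s's theorem, our triple $(\lambda,\mu,f)$ lies in $\Gamma$. Applying
$\sigma$, so does $(\lambda,\mu',\sigma(f))$. By \L o\'s's theorem again,
$\sigma(f)_p$ has type $\mu'_p$ for almost all $p$. For these $p$,
Lemma~\ref{L:in} gives
\[
x^2\,\sigma(v)_p^{p^e}\in\sigma(J)_p^{[p^e]}\qquad\text{for all }e\ge0 .
\]
Hence $\sigma(v)\in\gen{\sigma(J)}$.

Finally, the approximations of an element with respect to $\theta\circ\sigma$
are the approximations of its image under $\sigma$ with respect to $\theta$.
The last assertion of the theorem now follows from \eqref{eq:incl}.\qed

\subsection{The local case}\label{s:local}
All Frobenius powers considered above are homogeneous and primary to
$(x,y,z)$. So a containment $cu^q\in I^{[q]}$ in the completion of
$R_{\lambda_p}$ at this ideal implies the same containment in $R_{\lambda_p}$
for each homogeneous component of $c$. Proposition~\ref{P:out} therefore holds
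for multipliers $c$ in the completion. Consequently, Theorems~\ref{T:differ}
and~\ref{T:choice} remain true for the localization of $R$ at $(x,y,z)$,
whether one approximates it by the local rings of the $R_{\lambda_p}$ or by
their completions.

\end{document}
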